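# Regularity of stationary measures: heavy tails, invariant measures, and non-invertible maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodetski, Kleptsyn and Monakov proved that stationary measures of random diffeomorphisms are Hölder if there is no common invariant measure and a moment condition holds. We strengthen this theorem in three ways.

1. We obtain the sharp logarithmic modulus of continuity under heavy tails, on any compact metric space.
2. We allow common invariant measures, provided they are expanding on average.
3. We replace one ball of radius $r$ by a union of $r^{-s}$ such balls, with a sharp entropy threshold for $s$. This result also covers non-invertible maps.

## 1. Introduction

Let $(X,d)$ be a compact metric space, and let $G$ be a Polish space with a continuous map $G\times X\to X$, $(f,x)\mapsto fx$. The main examples are $C(X,X)$ and spaces of $C^1$ maps of a manifold. Let $f_1,f_2,\dots$ be independent elements of $G$ with law $\mu$. Put $T_n=f_n\circ\dots\circ f_1$ and $x_n=T_nx$.

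A probability measure $\eta$ on $X$ is *stationary* if $\int f_*\eta\,d\mu(f)=\eta$. It is *invariant* if $f_*\eta=\eta$ for $\mu$-a.e. $f$. These measures form weakly compact sets $\mathrm{Inv}\subset\mathrm{Stat}\subset\mathrm{Prob}(X)$. A measure $\nu$ is *Hölder* if there are $C,\alpha>0$ with $\nu(B(y,r))\le Cr^\alpha$ for all $y,r$. Balls are open.

Let $L(f)$ be the least $L\in[1,\infty]$ such that $d(z,z')\le L\,d(fz,fz')$ for all $z,z'$, with $L(f)=\infty$ if there is no finite one. Put $\xi_j=\log L(f_j)$ and $\xi=\xi_1$.

### Previous results

Gorodetski, Kleptsyn and Monakov [GKM] proved the following, extending work of Guivarc'h [Gu] on linear groups.

> Let $X$ be a closed Riemannian manifold. Suppose the maps are bi-Lipschitz homeomorphisms, $\int\max(\operatorname{Lip}f,\operatorname{Lip}f^{-1})^\gamma d\mu<\infty$ for some $\gamma>0$, and $\mathrm{Inv}=\emptyset$. Then every stationary measure is Hölder.

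To my knowledge, the best related results are these.

* Monakov [Mo] assumed only a $p$-th moment of $\log\max(\operatorname{Lip}f,\operatorname{Lip}f^{-1})$ and obtained $\nu(B(y,r))\le C|\log r|^{-p/2}$. He also treated bi-Hölder maps. For strongly irreducible proximal linear actions, optimal bounds are due to Péneau [Pé].
* Goverse and Kleptsyn [GK] showed that the theorem fails for local diffeomorphisms of the circle. They asked which conditions give Hölder regularity for locally invertible maps (their Open Question 1.3). They also asked which conditions give a power bound for neighbourhoods of submanifolds.
* He, Jiao and Xu [HJX] and Brown and Rodriguez Hertz [BRH] proved formulas relating dimension, Furstenberg entropy and Lyapunov exponents. These are almost-everywhere statements for discrete $\mu$ and diffeomorphisms smoother than $C^1$.

### New results

**Theorem A (any compact space, any tails).** Suppose $L(f)<\infty$ a.s. and $\mathrm{Inv}=\emptyset$. There are $r_0,c,C>0$ such that for all $x,y\in X$, $1\le n\le N$ and $0<r<r_0$, with $t=\log(r_0/r)$,
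$$\mathbb P(x_N\in B(y,r))\le Ce^{-cn}+\mathbb P(\xi_1+\dots+\xi_n>t),\tag{1}$$
$$\mathbb P(x_N\in B(y,r))\le Ce^{-cN}+C\sum_{m\ge1}e^{-cm}\,\mathbb P(\xi>t/m).\tag{2}$$
The following bounds hold uniformly over stationary $\nu$, $y\in X$ and $r<1/2$.

(a) If $\mathbb E e^{\gamma\xi^\beta}<\infty$ for some $\gamma>0$ and $\beta\in(0,1]$, then $\nu(B(y,r))\le C\exp(-\alpha|\log r|^\beta)$ for some $\alpha>0$.

(b) If $\mathbb P(\xi>t)=O(t^{-p})$, then $\nu(B(y,r))\le C|\log r|^{-p}$.

The case $\beta=1$ gives the theorem of [GKM] without any manifold structure and without any assumption on $\operatorname{Lip}f$. Part (b) doubles Monakov's exponent under a weaker hypothesis, and the exponent $p$ is optimal (§6).

The second theorem weakens the main hypothesis of [GKM]. For random $C^1$ diffeomorphisms, call $m\in\mathrm{Inv}$ *expanding* if
$$\iint\log|D_xf\,v|\,d\mu(f)\,d\zeta(x,v)>0$$
for every stationary probability $\zeta$ on the unit tangent bundle that projects to $m$. This holds, for example, if $\int\min_{|v|=1}\mathbb E\log|D_xT_kv|\,dm(x)>0$ for some $k$.

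**Theorem B (invariant measures allowed).** Let $M$ be a closed Riemannian manifold. Let $\mu$ be a probability on $\mathrm{Diff}^1(M)$ with $\int\max(\operatorname{Lip}f,\operatorname{Lip}f^{-1})^\gamma d\mu<\infty$ for some $\gamma>0$. Let $X\subset M$ be compact with $f(X)\subset X$ a.s., for instance $X=M$. Suppose that every invariant measure on $X$ is expanding.

Then there are $C,\alpha>0$ such that the non-atomic part $\nu_c$ of every stationary measure on $X$ satisfies $\nu_c(B(y,r))\le Cr^\alpha$. Every atom lies in a finite invariant set. Thus all stationary measures on $X$ are Hölder if and only if $X$ contains no nonempty finite invariant set.

The hypothesis is vacuous when $\mathrm{Inv}=\emptyset$. At the other extreme are systems that expand on average at every point, where the two-point motion is a standard tool [BS, Ch]. Theorem B requires expansion only over invariant measures. An example belonging to neither extreme is given in §6.

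The third theorem applies in two settings.

* **(I)** $X$ is any compact metric space, and $\int L(f)^\gamma d\mu<\infty$ for some $\gamma>0$.
* **(II)** $X$ is a closed connected Riemannian manifold, and $G$ is the space of its $C^1$ local diffeomorphisms. Here we redefine $L(f)=\max(1,\max_x\|(D_xf)^{-1}\|)$. We assume $\int(L(f)\deg f)^\gamma d\mu<\infty$ for some $\gamma>0$, where $\deg f$ is the number of preimages of a point.

For $\eta\in\mathrm{Stat}$, let $(f,x)$ have law $\mu\otimes\eta$, and define
$$h(\eta)=\int \mathrm{KL}(f_*\eta\,\|\,\eta)\,d\mu(f),\qquad F(\eta)=H(x\mid f,fx),$$
$$\chi(\eta)=\inf_{k\ge1}\frac1k\int\mathbb E\,\ell(T_k,x)\,d\eta(x),\qquad \ell(g,x)=\log^+\limsup_{z,z'\to x,\ z\ne z'}\frac{d(z,z')}{d(gz,gz')}.$$
Here $\mathrm{KL}$ is relative entropy, $H$ is conditional Shannon entropy, and $\ell=0$ at isolated points.

The *Furstenberg entropy* $h$ vanishes exactly on $\mathrm{Inv}$. The *folding entropy* $F$ (cf. [Ru]) is zero in (I) and at most $\int\log\deg f\,d\mu$ in (II). We have $0\le\chi\le\mathbb E\xi$. For $C^1$ maps and ergodic $\eta$, $\chi(\eta)$ is the negative part of the smallest Lyapunov exponent.

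**Theorem C (many balls, non-invertible maps).** In setting (I) or (II), let $s\ge0$ and suppose
$$h(\eta)>F(\eta)+s\chi(\eta)\qquad\text{for every }\eta\in\mathrm{Stat}.\tag{3}$$
Then there are $C,\alpha,K>0$ with the following property. If $0<r<1$ and $E$ is a union of at most $r^{-s}$ balls of radius $r$, then $\mathbb P(x_N\in E)\le Cr^\alpha$ for all $x$ and all $N\ge K|\log r|$. In particular, $\nu(E)\le Cr^\alpha$ for every stationary $\nu$.

This has three consequences.

1. Under the hypotheses of [GKM], the number $s_*=\inf_{\mathrm{Stat}}h/\chi$ is positive, because $h$ is positive and lower semicontinuous on the compact set $\mathrm{Stat}$. So the same hypotheses give a power bound for $r^{-s}$ balls at once, for every $s<s_*$.
2. If $k<s_*$, the $r$-neighbourhood of any compact $k$-dimensional Lipschitz submanifold has mass $O(r^\alpha)$, since it is covered by $O(r^{-k})$ balls of radius $2r$.
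3. For random local diffeomorphisms as in (II), if $h>F$ on $\mathrm{Stat}$, then every stationary measure is Hölder. For diffeomorphisms this condition is exactly $\mathrm{Inv}=\emptyset$.

Items 2 and 3 answer the two questions of [GK] by sufficient conditions. I do not claim these conditions are necessary, but §6 shows that the strict inequalities cannot be relaxed.

### Method and credits

The proofs do not use the energy method of [GKM, Mo]. We compare the forward orbit, which depends on past maps, with the preimages of a target ball, which depend on future maps. Each gives a martingale. If the two stay close, the martingales make incompatible predictions, unless the orbit is distributed like an invariant measure.

This is in the spirit of the invariance principle [Le, AV] and of forward–backward martingale decompositions [LZ]. Lemma 1 is a standard exponential form of Breiman's law of large numbers (cf. [BQ]). Bounds of the shape (2) appear for matrices in [Pé].

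Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on the points, the radius, the time, or the stationary measure being estimated. We write $\eta(u)=\int u\,d\eta$.

## 2. The shadowing estimate

Let $e_n=\frac1n\sum_{j=0}^{n-1}\delta_{x_j}$. Call a Borel function $\psi:G^k\times X\to\mathbb R$ *admissible* if it is continuous in $x$ and $|\psi(g,x)|\le \Gamma(g)$, where $\Gamma$ has a finite exponential moment under $\mu^{\otimes k}$. Put
$$\bar\psi(x)=\mathbb E\,\psi(f_1,\dots,f_k,x),\qquad S_n\psi=\sum_{j=0}^{n-1}\psi(f_{j+1},\dots,f_{j+k},x_j).$$
The function $\bar\psi$ is continuous by dominated convergence.

**Lemma 1.** The following bounds hold uniformly in the starting point.

(a) If $\psi$ is admissible and $\varepsilon>0$, then $\mathbb P(|S_n\psi-n\,e_n(\bar\psi)|>\varepsilon n)\le Ce^{-cn}$.

(b) If $V\subset\mathrm{Prob}(X)$ is open and contains $\mathrm{Stat}$, then $\mathbb P(e_n\notin V)\le Ce^{-cn}$.

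*Proof.* (a) Let $D_j=\psi(f_{j+1},\dots,f_{j+k},x_j)-\bar\psi(x_j)$. This is a function of $f_1,\dots,f_{j+k}$, and it has mean zero given $f_1,\dots,f_j$. The inequality $e^u\le1+u+u^2e^{|u|}$ gives
$$\mathbb E(e^{\theta D_j}\mid f_1,\dots,f_j)\le e^{C\theta^2}$$
for small $|\theta|$. Hence the sum $\Sigma$ of the $D_j$, $j<n$, over one residue class mod $k$ satisfies $\mathbb Ee^{\theta\Sigma}\le e^{C\theta^2n}$. Markov's inequality with small $\theta$ of either sign gives $\mathbb P(|\Sigma|>\varepsilon n/k)\le2e^{-cn}$. Sum over the $k$ classes.

(b) For $u\in C(X)$, put $\psi_u(f,x)=u(fx)-u(x)$. A measure $\eta$ is stationary if and only if $\eta(\bar\psi_u)=0$ for all $u$. So the compact complement of $V$ is covered by finitely many sets $\{\eta:\eta(\bar\psi_u)>2\varepsilon\}$ with $\varepsilon>0$. The sum $S_n\psi_u=u(x_n)-u(x_0)$ is bounded, so (a) gives the claim. ∎

A *test function* is a bounded Borel function $\varphi:G\times X\to\mathbb R$ that is Lipschitz in the second variable, uniformly in the first, and satisfies
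$$\int e^{\varphi(f,y)}d\mu(f)=1\qquad\text{for every }y\in X.$$

**Lemma 2.** If $\eta\in\mathrm{Stat}$ and $a<h(\eta)$, then some test function satisfies $\iint\varphi(f,fx)\,d\mu\,d\eta>a$.

*Proof.* Let $\lambda$ be the law of $(f,fx)$ under $\mu\otimes\eta$. Its marginals are $\mu$ and $\eta$, and $h(\eta)=\mathrm{KL}(\lambda\,\|\,\mu\otimes\eta)$. The Donsker–Varadhan formula [DE, Lemma 1.4.3] states that this equals the supremum of
$$\lambda(u)-\log\iint e^u\,d\mu\,d\eta$$
over bounded continuous $u$. Each such $u$ is a bounded pointwise limit of bounded Lipschitz functions. So the expression exceeds $a$ for some bounded Lipschitz $u$. Put
$$\varphi(f,y)=u(f,y)-\log\int e^{u(g,y)}d\mu(g).$$
This is a test function, and Jensen's inequality in $y$ gives $\lambda(\varphi)>a$. ∎

Call random points $y_1,\dots,y_n$ a *backward sequence* if each $y_j$ is a Borel function of $(f_{j+1},\dots,f_n)$. For every backward sequence and every test function,
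$$\mathbb E\exp\sum_{j=1}^n\varphi(f_j,y_j)=1.\tag{4}$$
Indeed, $f_1$ occurs only as the first argument in the factor $e^{\varphi(f_1,y_1)}$. Integrating over $f_1$ removes that factor. Then integrate over $f_2$, and so on.

For an open set $A\subset X$ and a time $n$, put
$$A_n=A,\qquad A_j=(f_n\circ\dots\circ f_{j+1})^{-1}(A)\quad(j<n).$$
Fix a dense sequence in $X$. Let $y_j$ be its first term lying in the open set $A_j$, or its first term if $A_j$ is empty. We call this *the backward sequence of $A$*. If $x_n\in A$, then $x_j,y_j\in A_j$ for every $j$.

**Proposition 3.** Let $U\subset\mathrm{Prob}(X)$ be an open set containing $\mathrm{Inv}$; we allow $U=\emptyset$ if $\mathrm{Inv}=\emptyset$. There are $\delta,c,C>0$ such that for all $x$, all $n$ and all open $A$,
$$\mathbb P\big(x_n\in A,\ e_n\notin U,\ \operatorname{diam}A_j\le\delta\text{ for }1\le j\le n\big)\le Ce^{-cn}.$$

*Proof.* The entropy $h$ is positive on the compact set $\mathrm{Stat}\setminus U$. By Lemma 2 and compactness, there are $a>0$ and finitely many test functions $\varphi_i$ such that, with $\psi_i(f,x)=\varphi_i(f,fx)$,
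$$\mathrm{Stat}\subset V:=U\cup\bigcup_i\{\eta:\eta(\bar\psi_i)>3a\}.$$
Choose $\delta$ so that $|\varphi_i(f,z)-\varphi_i(f,z')|\le a$ for all $i$ and $f$ whenever $d(z,z')\le\delta$.

By Lemma 1, outside an event of probability $Ce^{-cn}$ we have $e_n\in V$ and $S_n\psi_i\ge n\,e_n(\bar\psi_i)-an$ for all $i$. Suppose the event in the statement also occurs. Since $e_n\notin U$, some $i$ satisfies
$$\sum_{j=1}^n\varphi_i(f_j,x_j)=S_n\psi_i\ge2an.$$
The backward sequence of $A$ has $d(x_j,y_j)\le\delta$, so $\sum_j\varphi_i(f_j,y_j)\ge an$. By (4) and Markov's inequality, this has probability at most $e^{-an}$ for each $i$. ∎

## 3. Proof of Theorem A

Apply Proposition 3 with $U=\emptyset$, and put $r_0=\delta/2$. Let $A=B(y,r)$ and define the sets $A_j$ with final time $N$. Then
$$\operatorname{diam}A_j\le 2r\,e^{\xi_{j+1}+\dots+\xi_N}=\delta\,e^{\xi_{j+1}+\dots+\xi_N-t}.\tag{5}$$

To prove (1), condition on $f_1,\dots,f_{N-n}$. This reduces the claim to the case $N=n$. If $\xi_1+\dots+\xi_n\le t$, all the diameters are at most $\delta$, and Proposition 3 applies.

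To prove (2), note first that the case $\xi_1+\dots+\xi_N\le t$ contributes at most $Ce^{-cN}$. Otherwise, let $m$ be the least integer with $\xi_{N-m+1}+\dots+\xi_N>t$, and put $I_m=\{N-m+1,\dots,N\}$. By (5), $\operatorname{diam}A_j\le\delta$ for all $j\in I_m$. Also, $\xi_i>t/m$ for some $i\in I_m$.

Fix $m$ and $i$. The set $I_m\setminus\{i\}$ contains an interval $J=\{l+1,\dots,l'\}$ with at least $(m-1)/2$ elements. Condition on all $f_j$ with $j\notin J$. This fixes $\xi_i$, the point $x_l$, and the open set $A_{l'}$. Proposition 3, applied to the maps indexed by $J$, gives
$$\mathbb P\big(\xi_i>t/m,\ x_N\in A,\ \operatorname{diam}A_j\le\delta\text{ for }j\in I_m\big)\le Ce^{-c(m-1)/2}\,\mathbb P(\xi>t/m).$$
(For $m=1$ this is trivial.) Summing over $i$ and $m$ and decreasing $c$ proves (2).

For a stationary $\nu$, integrate over $x\sim\nu$ and let $N\to\infty$. Then (b) follows from (2), since $\sum_m m^pe^{-cm}<\infty$. For (a), subadditivity of $u\mapsto u^\beta$ gives
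$$\mathbb P(\xi_1+\dots+\xi_n>t)\le(\mathbb Ee^{\gamma\xi^\beta})^ne^{-\gamma t^\beta}.$$
Take $n=\lceil\varepsilon t^\beta\rceil$ in (1), with $\varepsilon$ small. ∎

## 4. Proof of Theorem B

**Step 1: atoms.** Write a stationary measure as $\nu=\nu_c+\nu_a$, with $\nu_c$ non-atomic and $\nu_a$ purely atomic. The measure $\int f_*\nu_c\,d\mu$ is non-atomic and at most $\nu$, so it is at most $\nu_c$. It has the same mass as $\nu_c$, so it equals $\nu_c$. Hence both parts are stationary.

If $\nu_a\neq0$, let $O$ be the finite set of its atoms of maximal weight $w$. For $y\in O$, the identity $w=\int\nu_a(\{f^{-1}y\})\,d\mu$ forces $f^{-1}y\in O$ a.s. So $f(O)=O$ a.s. Subtract $w\sum_{y\in O}\delta_y$ and repeat. Every atom is reached after finitely many steps.

Conversely, a finite invariant set carries an atomic stationary measure. It therefore remains to prove a uniform Hölder bound for non-atomic stationary probabilities $\nu$.

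**Step 2: pairs of orbits.** Embed $M$ isometrically in some $\mathbb R^D$ and use the Euclidean distance. This changes distances and Lipschitz constants by bounded factors. Let $Z$ be the compact set of triples $z=(x,x',v)$ with $x,x'\in X$, where

* $v=(x'-x)/|x'-x|$ if $x\ne x'$;
* $v$ is any unit vector in $T_xM$ if $x=x'$.

Let $q(f,z)$ be $(fx'-fx)/|x'-x|$ in the first case and $D_xf\,v$ in the second. Since $f$ is a $C^1$ diffeomorphism, $q$ is nonzero and jointly continuous. So the maps act continuously on $Z$ by $fz=(fx,fx',q/|q|)$, and $\sigma=\log|q|$ is admissible. For $x\ne x'$ and $x'_n=T_nx'$, we have
$$S_n\sigma=\log\frac{|x_n-x_n'|}{|x-x'|}.$$

Put $\pi(z)=x$ and $\Delta(z)=|x-x'|$. Fix a metric for the weak topology on $\mathrm{Prob}(X)$, with the convention $\operatorname{dist}(\cdot,\emptyset)=\infty$. Consider the open sets
$$V_a=\{\zeta\in\mathrm{Prob}(Z):\ \zeta(\Delta)>a\ \text{ or }\ \operatorname{dist}(\pi_*\zeta,\mathrm{Inv})>a\ \text{ or }\ \zeta(\bar\sigma)>2a\}.$$
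Every stationary $\zeta$ lies in $V_a$ for some $a>0$. Indeed, if $\zeta(\Delta)=0$ and $\pi_*\zeta\in\mathrm{Inv}$, then $\zeta(\bar\sigma)>0$ by hypothesis. The sets $V_a$ increase as $a\downarrow0$, so by compactness one of them contains all stationary measures on $Z$.

Fix this $a$ and put $U=\{\eta:\operatorname{dist}(\eta,\mathrm{Inv})<a\}$. For all $x\neq x'$ in $X$,
$$\mathbb P\big(e_n\in U,\ \ |x_j-x_j'|\le a\text{ for }j<n,\ \ |x_n-x_n'|<e^{an}|x-x'|\big)\le Ce^{-cn}.\tag{6}$$
To see this, let $\hat e_n$ be the empirical measure of the orbit in $Z$. On the event in (6), either $\hat e_n\notin V_a$, or $\hat e_n(\bar\sigma)>2a$ while $S_n\sigma<an$. Lemma 1 on $Z$ bounds the probability of both cases.

**Step 3: comparing two scales.** Define
$$\mathcal N(r)=\sup_{\mathcal Q}\Big(\sum_{Q\in\mathcal Q}\nu(Q)^2\Big)^{1/2},$$
where $\mathcal Q$ runs over finite Borel partitions of $X$ into sets of diameter at most $r$. Then $\nu(B(y,r))\le\mathcal N(2r)$. Since $\nu$ has no atoms,
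$$\mathcal N(r)^2\le(\nu\otimes\nu)\{|x-x'|\le r\}\to0\qquad(r\to0).$$

Let $r=e^{-t}$ be small. Put $n=\lfloor\beta t\rfloor$ and $\Omega=\{\xi_1+\dots+\xi_n\le t/2\}$. By the moment condition, we can fix $\beta>0$ so small that $\mathbb P(\Omega^c)\le e^{-\gamma t/4}$.

Fix a partition $\mathcal Q$ as above, and take $x\sim\nu$ independent of the maps. By stationarity, $\nu(Q)=o_Q+b_Q+g_Q$, where
$$o_Q=\mathbb P(x_n\in Q,\ \Omega^c),\qquad b_Q=\mathbb P(x_n\in Q,\ \Omega,\ e_n\notin U),\qquad g_Q=\mathbb P(x_n\in Q,\ \Omega,\ e_n\in U).$$
We bound the $\ell^2$ norms of these three vectors.

First, $\|o\|_2\le\sum_Q o_Q=\mathbb P(\Omega^c)$.

Second, each $Q$ lies in an open ball $A$ of radius $2r$. On $\Omega$, its preimages satisfy $\operatorname{diam}A_j\le4r^{1/2}$. For small $r$, Proposition 3 gives $b_Q\le Ce^{-cn}$. Since $\sum_Q b_Q\le1$, we get $\|b\|_2^2\le Ce^{-cn}$.

Third, $g_Q=\mathbb E\big[1_\Omega\,\nu\{x:x_n\in Q,\ e_n\in U\}\big]$. Jensen's inequality and Fubini's theorem give
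$$\|g\|_2^2\le\iint\mathbb P\big(\Omega,\ e_n\in U,\ |x_n-x_n'|\le r\big)\,d\nu(x)\,d\nu(x').$$
On the event in the integrand, $|x_j-x_j'|\le r^{1/2}\le a$ for all $j\le n$. So (6) applies whenever $|x-x'|>re^{-an}$. With $\kappa=a\beta/2$, this yields
$$\|g\|_2^2\le Ce^{-cn}+(\nu\otimes\nu)\{|x-x'|\le e^ar^{1+2\kappa}\}.$$

Partition $\mathbb R^D$ by a uniformly shifted grid of cubes of diameter $r^{1+\kappa}$. It separates $x$ from $x'$ with probability at most $D|x-x'|/r^{1+\kappa}$. For each shift, the $\nu\otimes\nu$-measure of the pairs in a common cube is at most $\mathcal N(r^{1+\kappa})^2$. Averaging over the shift gives
$$(\nu\otimes\nu)\{|x-x'|\le e^ar^{1+2\kappa}\}\le\mathcal N(r^{1+\kappa})^2+De^ar^\kappa.$$

By the triangle inequality in $\ell^2$, there are $C,\alpha>0$ and $r_1\in(0,1/2)$, independent of $\nu$, such that
$$\mathcal N(r)\le\mathcal N(r^{1+\kappa})+Cr^\alpha\qquad(r\le r_1).$$
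Iterate this inequality, and use $\mathcal N(0+)=0$:
$$\mathcal N(r)\le C\sum_{j\ge0}r^{\alpha(1+\kappa)^j}\le Cr^\alpha\sum_{j\ge0}2^{-\alpha\kappa j}.$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

### Step 1: weights on inverse branches

In setting (I), put $p\equiv1$. In setting (II), we use the following weights.

**Lemma 4.** For $\eta\in\mathrm{Stat}$ and $\varepsilon>0$, there is a Borel function $p:G\times X\to(0,1]$ such that:

* $\sum_{x\in f^{-1}(y)}p(f,x)=1$ for all $f$ and $y$;
* $\log p$ is admissible, and the family $\{\log p(f,\cdot)\}_{f\in G}$ is uniformly equicontinuous;
* $-\iint\log p\,d\mu\,d\eta\le F(\eta)+3\varepsilon$.

*Proof.* Let $p_0(f,x)$ be the mass that a regular conditional law given $(f,fx)$ assigns to $x$. Its sums over fibres are at most $1$, and $F(\eta)=-\iint\log p_0\,d\mu\,d\eta$.

Choose a compact set $G_0\subset G$ with $\int_{G\setminus G_0}\log\deg f\,d\mu<\varepsilon$. The degree is locally constant, so it is at most some $D$ on $G_0$. For $u:G_0\times X\to[\varepsilon/D,1+\varepsilon/D]$, put
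$$p_u(f,x)=u(f,x)\Big/\sum_{x'\in f^{-1}(fx)}u(f,x').$$
For $u_0=p_0+\varepsilon/D$, we have $p_{u_0}\ge p_0/(1+\varepsilon)$.

Choose continuous functions $u_i$ with values in the same interval that converge to $u_0$ almost everywhere for the finite measure
$$\int_{G_0\times X}\ \sum_{x'\in f^{-1}(fx)}\delta_{(f,x')}\,d\mu(f)\,d\eta(x).$$
Then $\log p_{u_i}\to\log p_{u_0}$ boundedly and $\mu\otimes\eta$-a.e. on $G_0\times X$. Take $p=p_{u_i}$ on $G_0\times X$, for large $i$, and $p=1/\deg f$ elsewhere. The first and third properties follow.

Preimages vary continuously with $(f,y)$, so $\log p_{u_i}$ is continuous on the compact set $G_0\times X$. This and the moment condition on the degree give the second property. ∎

### Step 2: finitely many observables

For $g=(g_1,\dots,g_k)\in G^k$, write $\tilde g=g_k\circ\dots\circ g_1$ and $\Lambda=\sum_i\log L(g_i)$. We ignore the null set where $\Lambda=\infty$. For $R>0$, define
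$$\psi_{k,R}(g,x)=\frac1k\Big[\sup_{z\ne z'}\Big(\min\Big\{\Lambda,\ \log\frac{d(z,z')}{d(\tilde gz,\tilde gz')}\Big\}-R\,d(z,x)-R\,d(z',x)\Big)\Big]^+.$$
The supremum can be taken over a countable dense set. The function is Lipschitz in $x$ and takes values in $[0,\Lambda/k]$, so it is admissible. As $R\to\infty$, it decreases to $\ell(\tilde g,x)/k$. Hence
$$\inf_{k,R}\eta(\bar\psi_{k,R})=\chi(\eta).$$

By (3) and Lemmas 2 and 4, for each $\eta\in\mathrm{Stat}$ there are functions
$$w(f,x)=\varphi(f,fx)+\log p(f,x)\qquad\text{and}\qquad\psi=\psi_{k,R},$$
with $\varphi$ a test function, such that $\eta(\bar w-s\bar\psi)>0$. By compactness, there are $a>0$ and finitely many such pairs $(w_i,\psi_i)$ for which the open sets $\{\eta:\eta(\bar w_i-s\bar\psi_i)>2a\}$ cover $\mathrm{Stat}$. Denote their data by $\varphi_i,p_i,k_i,R_i$. Lemma 1 gives, uniformly in the starting point,
$$\mathbb P\Big(\max_i\,(S_nw_i-s\,S_n\psi_i)<an\Big)\le Ce^{-cn}.\tag{7}$$

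### Step 3: choosing how far to look back

Let $k=\max_i k_i$ and $R=\max_i R_i$. Choose $\beta>0$ with $\beta(\mathbb E\xi+1)<1/2$, and put
$$b=a\beta/2,\qquad K=\beta+(s+1)/a.$$
Choose $\theta\in(0,1/2)$ with $2s\theta\le b$, and put $\varepsilon=\theta/(8k)$.

Write $r=e^{-t}$. By enlarging $C$, we may assume $t$ is large. By conditioning on the initial maps, we may assume $N=\lceil Kt\rceil$. Put $n_0=\lceil\beta t\rceil$ and $\rho=e^{-\theta t/2}$. Define sums over the last $n$ steps:
$$W_i(n)=\sum_{j=N-n}^{N-1}w_i(f_{j+1},x_j),\qquad \Psi_i(n)=\sum_{j=N-n}^{N-1}\psi_i(f_{j+1},\dots,f_{j+k_i},x_j).$$
Let $\mathcal G$ be the event that the following three conditions hold:

* (G1) $\max_i(W_i(n)-s\Psi_i(n))\ge an$ for all $n_0\le n\le N$;
* (G2) $\Psi_1(n_0)\le t/2$;
* (G3) $\xi_j\le\varepsilon t$ for all $j\le N+k$.

Then $\mathbb P(\mathcal G^c)\le Ce^{-ct}$. For (G1), apply (7) to the orbit starting at $x_{N-n}$ and sum over $n$. For (G2), use Lemma 1(a) and $\bar\psi_1\le\mathbb E\xi$. For (G3), use the moment condition.

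On $\mathcal G$, let $n$ be the largest integer in $[n_0,N]$ such that
$$\min_i\Psi_i(n)\le(1-\theta)t.\tag{8}$$
It exists by (G2). We claim that
$$\max_iW_i(n)\ge(s+b)t.\tag{9}$$
If $n=N$, this follows from (G1), because $\Psi_i\ge0$ and $aK\ge s+b$. If $n<N$, maximality and (G3) give
$$\Psi_i(n)\ge\Psi_i(n+1)-\varepsilon t\ge(1-2\theta)t\qquad\text{for every }i.$$
Then (G1) gives $\max_iW_i(n)\ge s(1-2\theta)t+2bt\ge(s+b)t$.

### Step 4: the preimages stay small

Suppose that $\mathcal G$ occurs and $x_N\in B(y,r)$. Define sets $A_j$ as follows.

* In (I), let $A_j$ be the preimage of $B(y,r)$ under $f_N\circ\dots\circ f_{j+1}$.
* In (II), let $A_j=\{x_j,y_j\}$, where $y_N=y$. To define $y_{j-1}$, take a minimizing geodesic from $x_j$ to $y_j$, lift it under the covering $f_j$ starting at $x_{j-1}$, and take the endpoint.

In both settings, $x_j\in A_j$, $f_j(A_{j-1})\subset A_j$, $\operatorname{diam}A_N\le2r$, and
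$$d(z,z')\le L(f_j)\,d(f_jz,f_jz')\qquad(z,z'\in A_{j-1}).\tag{10}$$
We claim that
$$\operatorname{diam}A_j\le\rho\qquad(N-n\le j\le N).\tag{11}$$

Take $i$ attaining the minimum in (8), and put $u_l=k_i\,\psi_i(f_{l+1},\dots,f_{l+k_i},x_l)\ge0$. By averaging, there is a residue class mod $k_i$ over which the $u_l$, for $N-n\le l<N$, have sum at most $(1-\theta)t$.

If $l+k_i\le N$ and $\operatorname{diam}A_l\le\rho$, then
$$\operatorname{diam}A_l\le e^{u_l+2R\rho}\operatorname{diam}A_{l+k_i}.\tag{12}$$
This follows from the definition of $\psi_i$: by (10), the truncation at $\Lambda$ has no effect on pairs in $A_l$.

We prove (11) by downward induction. It holds for $j=N$. Suppose it holds for all indices greater than $j$. Split the steps from $j$ to $N$ into blocks $[l,l+k_i]$, with $l>j$ in the chosen class, and at most $2k$ single steps. Apply (12) to the blocks. Apply (10) and (G3) to the single steps. For large $t$, this gives
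$$\operatorname{diam}A_j\le2\exp\big(-t+(1-\theta)t+2R\rho N+2k\varepsilon t\big)=2e^{-3\theta t/4+2R\rho N}\le\rho.$$

### Step 5: the backward martingale

For each centre $y$ of a ball of $E$, each $1\le n\le N$ and each $i$, we define a nonnegative random variable $Y(y,n,i)$ of mean $1$.

In (I), let $(y_j)$ be the backward sequence of $B(y,r)$ with final time $N$, and put
$$Y(y,n,i)=\prod_{j=N-n+1}^Ne^{\varphi_i(f_j,y_j)}.$$
Its mean is $1$ by (4).

In (II), put
$$Y(y,n,i)=\sum_{(z_j)}\ \prod_{j=N-n+1}^Ne^{\varphi_i(f_j,z_j)}\,p_i(f_j,z_{j-1}).$$
The sum runs over all $(z_{N-n},\dots,z_N)$ with $z_N=y$ and $f_jz_{j-1}=z_j$. Summing over $z_{N-n}$ removes the first factor $p_i$. The remaining $z_j$ do not depend on $f_{N-n+1}$, so integrating over that map removes the first exponential. By induction, the mean is $1$.

Let $\omega$ be a common modulus of continuity for all the functions $\varphi_i(f,\cdot)$ and $\log p_i(f,\cdot)$. Suppose that $\mathcal G$ occurs and $x_N\in B(y,r)$. Take $n$ as in Step 3, and take $i$ attaining the maximum in (9). By (11), $d(x_j,y_j)\le\rho$ at all the times involved. In (II), keep only the term $z_j=y_j$ of the sum. In both settings, for large $t$,
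$$Y(y,n,i)\ge\exp\big(W_i(n)-2N\omega(\rho)\big)\ge e^{(s+b/2)t},$$
because $N=O(t)$ and $\omega(\rho)\to0$.

There are at most $CNe^{st}$ triples $(y,n,i)$. Markov's inequality and a union bound give
$$\mathbb P(x_N\in E)\le Ce^{-ct}+CNe^{-bt/2}\le Cr^\alpha.$$
Integrating over $x\sim\nu$ gives the bound for stationary measures. ∎

## 6. Examples and sharpness

**The exponent in Theorem A(b) is optimal.** Let $X=\mathbb R/\pi\mathbb Z$. With probability $1/2$, apply a uniformly random rotation. Otherwise apply the projective map $\tan x\mapsto e^{-\tau}\tan x$, where $\tau>0$ is random with any prescribed law. This map and its inverse have Lipschitz constant $e^\tau$. It does not preserve Lebesgue measure, so $\mathrm{Inv}=\emptyset$.

A stationary measure dominates half of normalized Lebesgue measure, so it gives mass at least $1/4$ to $[-\pi/4,\pi/4]$. The projective map sends this interval into $B(0,e^{-\tau})$. Hence, for $r<1$,
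$$\nu(B(0,r))\ge\tfrac14\,\mathbb P(\xi>|\log r|).$$
So neither the power $p$ in (b) nor the power $\beta$ in (a) can be increased, even for analytic circle diffeomorphisms.

**A case of Theorem B outside both extremes.** Take orientation-preserving circle diffeomorphisms satisfying the moment condition. Suppose they have exactly one common fixed point $o$, and that $\int\log f'(o)\,d\mu>0$.

Then $\mathrm{Inv}=\{\delta_o\}$, because the least median of an invariant measure on $S^1\setminus\{o\}\cong\mathbb R$ would be another common fixed point. The measure $\delta_o$ is expanding. So every stationary measure that does not charge $o$ is Hölder.

The theorem of [GKM] does not apply here. Nor does the system expand on average at every point, since Jensen's inequality gives $\int\log T_k'(x)\,dx\le0$ for all $k$.

**The threshold in Theorem C is optimal.** On $[0,1]^{k+1}$, apply the maps $x\mapsto(x+v)/2$, $v\in\{0,1\}^k\times\{0\}$, with equal probabilities. The unique stationary measure is Lebesgue measure on a $k$-dimensional face, and $h=k\log2=k\chi$. The conclusion fails at $s=k$, and so does the bound for neighbourhoods of $k$-dimensional submanifolds.

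More generally, the conclusion fails for $s>h(\eta)/\chi(\eta)$ whenever $\eta$ is exact dimensional with dimension $h(\eta)/\chi(\eta)$. By [HJX], this is so for every ergodic stationary measure of a finitely supported walk by orientation-preserving $C^2$ circle diffeomorphisms with $\mathrm{Inv}=\emptyset$.

**The counterexample of [GK] lies on the boundary of the condition $h>F$.** In setting (II), let $\eta$ be a purely atomic stationary measure, and write $m(x)=\eta(\{x\})$. Then
$$h(\eta)=\mathbb E\log\frac{f_*\eta(\{fx\})}{m(fx)},\qquad F(\eta)=\mathbb E\log\frac{f_*\eta(\{fx\})}{m(x)}<\infty.$$
So $h(\eta)-F(\eta)=\mathbb E[\log m(x)-\log m(fx)]$, and this expectation exists in $(-\infty,\infty]$. The two terms have the same law. Truncating both and passing to the limit shows that the expectation is zero. Thus $h(\eta)=F(\eta)$ for every atomic stationary measure. The strict inequality is already needed for $\mu=\delta_{\mathrm{id}}$, where $h=F=0$ on all of $\mathrm{Stat}$.

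**A non-invertible case of Theorem C.** Take six disjoint open arcs $J_i$ of the circle. Choose degree-two local diffeomorphisms $g_i$ with $g_i(S^1\setminus J_i)\subset J_i$, and apply them with equal probabilities.

For any $x$, the arc containing $fx$ identifies $f$ with probability at least $5/6$. Since $h(\eta)$ is the mutual information of $f$ and $fx$, Fano's inequality gives
$$h(\eta)\ge\tfrac56\log6-\log2>\log2\ge F(\eta).$$
So all stationary measures are Hölder throughout this $C^1$-open family of non-invertible systems.
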